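# A short proof of the composite function theorem in quasianalytic Denjoy–Carleman classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belotto da Silva, Bierstone and Chow proved that a quasianalytic Denjoy–Carleman function which is formally composite with a generically submersive map at one point is locally a composite $g\circ\varphi$, with $g$ in a shifted class. We give a short direct proof. The implicit function theorem produces a single function that generates all derivatives of the unknown $g$. After one monomialization, both the bounds on these derivatives and Whitney's compatibility conditions follow by dividing by a monomial. No continuation theorem, Glaeser-type theorem or inductive estimate is needed.

## 1. Introduction

Let $M=(M_k)_{k\ge0}$ be a positive log-convex sequence and $p$ a positive integer. A smooth function $g$ is *of class $M^{(p)}$ on a set $X$* if there are constants $A,B$ such that

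$$|\partial^\beta g|\le AB^{|\beta|}\,\beta!\,M_{p|\beta|}\quad\text{on }X,\text{ for all }\beta .$$

Replacing $M_k$ by $c\lambda^kM_k$ does not affect this condition, so we assume $1=M_0\le M_1\le\cdots$. For open $V$, the ring $\mathcal Q_{M^{(p)}}(V)$ consists of the smooth functions of class $M^{(p)}$ on each compact subset of $V$. For $p=1$ we write $\mathcal Q=\mathcal Q_M$. Except in §4.3 we assume, as in [BBC], that $\mathcal Q$ is closed under differentiation and quasianalytic, that is,

$$\sup_{k\ge1}\Big(\frac{M_{k+1}}{M_k}\Big)^{1/k}<\infty,\qquad \sum_k\frac{M_k}{(k+1)M_{k+1}}=\infty .$$

We write $\hat f_a$ for the Taylor series of $f$ at $a$. A map to $\mathbb R^n$, $n\ge1$, is *generically submersive* if it has rank $n$ on a dense set.

**Theorem.** *Let $V$ be a $\mathcal Q$-manifold, $\varphi:V\to\mathbb R^n$ a generically submersive $\mathcal Q$-map, and $f\in\mathcal Q(V)$. Let $K$ be a nonempty compact subset of a fibre $\varphi^{-1}(b)$. Suppose that $G$ is a formal power series centred at $b$ with*

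$$\hat f_a=G\circ\hat\varphi_a\quad\text{for all }a\in K .$$

*Then there are a relatively compact open neighbourhood $U$ of $K$, an integer $p$, and $g\in C^\infty(\mathbb R^n)$ such that*

$$f=g\circ\varphi\ \text{ on }\overline U,\qquad \hat g_b=G,\qquad g\text{ is of class }M^{(p)}\text{ on }\varphi(\overline U).$$

This contains both forms of the composite function theorem of Belotto da Silva, Bierstone and Chow.

- The version local in the source, [BBC, Theorem 1.1], is the case $K=\{a\}$.
- The version local in the target, [BBC, Theorem 1.2], concerns a proper map $\varphi:V\to W$ of manifolds. Shrink $W$ to a chart at $b$ and take $K=\varphi^{-1}(b)$. Then $W\setminus\varphi(V\setminus U)$ is an open neighbourhood of $b$ whose whole preimage lies in $U$.

### Previous results

Glaeser [G] proved the $C^\infty$ composite function theorem for analytic $\varphi$, and Chaumat and Chollet [CC] proved a Denjoy–Carleman version, also for analytic $\varphi$. Both assume a formal solution at every point of the image. The result above is due to [BBC]. One cannot in general take $p=1$, even for a blowing-up [BBK].

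The only earlier proof known to us is that of [BBC]. It has three parts.

1. A continuation theorem propagates the formal solution to nearby points. Its proof uses an earlier continuation theorem from [BBB], resolution of singularities with control of the Jacobian, topological noetherianity, curve selection and a gluing lemma.
2. A smooth solution $g$ is obtained from Nowak's theorem [N1], which carries the theorems of Glaeser and Bierstone–Milman–Pawłucki [BMP] over to polynomially bounded o-minimal structures with smooth cell decomposition.
3. An induction on $\beta$, which tracks all derivatives of $(\partial^\beta g)\circ\varphi$, gives the bounds on $g$.

### What is new

The proof below uses none of these three parts. It rests on two observations.

First, there is a function $\delta$, vanishing exactly at the critical points of $\varphi$, such that the formal expression $G(\varphi(x)+\delta(x)t)$ is the Taylor series of a genuine $\mathcal Q$-function $F(x,t)$. The $t$-derivatives of $F$ give all the derivatives of $g$ at once. Their bounds come directly from the fact that $F$ belongs to $\mathcal Q$.

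Second, Whitney's remainders are formally divisible by powers of $\varphi(x')-\varphi(x)$. Once $|\varphi(x')-\varphi(x)|^2$ is a monomial, this formal fact becomes Whitney's inequality, on a neighbourhood that does not depend on the order. Constancy on the fibres of $\varphi$ is a special case.

The construction of $F$ uses the substitution from Tougeron's implicit function theorem [T, Ch. III]. The idea of reducing formal divisibility to the monomial case appears in [N2] and [BBB]. We prove what we need of both.

The proof of the Theorem occupies §§2–3. Section 4, which is not needed for it, recovers the continuation theorem, the theorem on definable functions and the explicit exponents of [BBC].

## 2. Tools

We quote three standard facts. A *unit* is a nowhere vanishing $\mathcal Q$-function.

**Closure properties** [BM, §§2–4]. The class $\mathcal Q$ contains the analytic functions. It is closed under products, composition, differentiation, division by a coordinate (of a function vanishing on that coordinate hyperplane) and local inversion of maps. A $\mathcal Q$-function on a connected open set with zero Taylor series at one point is zero.

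**Resolution of singularities** [BM, Theorem 5.9]. Let $\Omega\subset\mathbb R^d$ be open, let $C\subset\Omega$ be compact, and let $h\in\mathcal Q(\Omega)$ have nowhere dense zero set. There is a proper $\mathcal Q$-map $\pi$ from a $d$-dimensional $\mathcal Q$-manifold $Z$ onto an open neighbourhood of $C$ such that each point of $Z$ is the origin of a chart in which $h\circ\pi$ is a monomial times a unit.

**Whitney's extension theorem** [W]. Let $g_\beta$, $\beta\in\mathbb N^n$, be functions on a compact set $X\subset\mathbb R^n$. Suppose that for all $\beta$ and all $k\ge1$ there is a constant $C_{\beta,k}$ with

$$\Big|g_\beta(y')-\sum_{|\alpha|<k}g_{\beta+\alpha}(y)\frac{(y'-y)^\alpha}{\alpha!}\Big|\le C_{\beta,k}|y'-y|^k\qquad(y,y'\in X).$$

Then there is $g\in C^\infty(\mathbb R^n)$ with $\partial^\beta g=g_\beta$ on $X$ for all $\beta$.

Let $I=[-1,1]^d$, with coordinates $z$. We write $\mathcal Q(I)$ for the functions of class $\mathcal Q$ near $I$, and $\hat u$ for the Taylor series of $u$ at $0$. Put

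$$[u]_\alpha=\sup_I|\partial^\alpha u|/\alpha!\,,$$

and let $e_i$ denote the $i$-th unit multi-index.

**Lemma 1.** *If $u\in\mathcal Q(I)$ and $z^\nu$ divides $\hat u$, then $u=z^\nu w$ with $w\in\mathcal Q(I)$ and $\sup_I|w|\le[u]_\nu$.*

*Proof.* If $z_i$ divides $\hat u$, then the restriction of $u$ to $z_i=0$ has zero Taylor series, so it vanishes. Hence $u=z_iw$ with $w\in\mathcal Q(I)$, and

$$w(z)=\int_0^1(\partial_iu)(z_1,\dots,sz_i,\dots,z_d)\,ds .$$

Differentiating under the integral and using $\int_0^1s^{\alpha_i}ds=1/(\alpha_i+1)$ gives

$$[w]_\alpha\le[z_iw]_{\alpha+e_i}.\tag{1}$$

Apply this $|\nu|$ times. ∎

(For divisors that are not monomials, formal divisibility need not imply divisibility in $\mathcal Q$; see [BK].)

**Lemma 2.** *Let $\Omega\subset\mathbb R^d$ be open, let $C\subset\Omega$ be compact, and let $h_1,\dots,h_s\in\mathcal Q(\Omega)$ have nowhere dense zero sets. There are finitely many $\mathcal Q$-maps $\tau:I\to\Omega$ with $\tau(0)\in C$, whose images cover a neighbourhood of $C$, such that each $h_j\circ\tau$ is a monomial times a unit of $\mathcal Q(I)$.*

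*Proof.* Resolve $h=h_1\cdots h_s$. Cover the compact set $\pi^{-1}(C)$ by the interiors of finitely many closed coordinate cubes, centred at points of $\pi^{-1}(C)$, on which $h\circ\pi$ is a monomial times a unit. Let the maps $\tau$ be the rescaled restrictions of $\pi$ to these cubes. Their images cover a neighbourhood of $C$ because $\pi$ is proper and surjective.

In $\mathbb R[[z]]$, a factor of a monomial is a monomial times an invertible series. So Lemma 1 gives $h_j\circ\tau=z^{\nu_j}w_j$, where $\prod_j z^{\nu_j}$ is the monomial of $h\circ\tau$. Then $\prod_j w_j$ is a unit, and so is each $w_j$. ∎

**Lemma 3.** *Let $V\subset\mathbb R^m$ be open, let $\varphi:V\to\mathbb R^n$ be a $\mathcal Q$-map with Jacobian matrix $J$, and put $\Delta=\det(JJ^{\mathsf T})$. There is a $\mathcal Q$-map $\xi$ from a neighbourhood of $V\times\{0\}$ in $V\times\mathbb R^n$ to $V$ such that*

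$$\xi(x,0)=x,\qquad \varphi(\xi(x,t))=\varphi(x)+\Delta(x)^2\,t .$$

*Proof.* Put $S=J^{\mathsf T}\operatorname{adj}(JJ^{\mathsf T})$, so that $JS=\Delta\cdot\mathrm{Id}$. The map

$$(x,s,v)\longmapsto\varphi\big(x+sS(x)v\big)-\varphi(x)-s\Delta(x)v$$

is defined near $V\times\mathbb R\times\{0\}$ in $V\times\mathbb R\times\mathbb R^n$. It vanishes to second order both on $s=0$ and on $v=0$. Dividing twice by $s$, write it as $s^2H(x,s,v)$ with $H$ of class $\mathcal Q$. Then $H$ and $\partial_vH$ vanish on $v=0$ for $s\ne0$, hence for all $s$. Taking $s=\Delta(x)$ gives

$$\varphi\big(x+\Delta(x)S(x)v\big)=\varphi(x)+\Delta(x)^2\,\theta(x,v),\qquad \theta(x,v)=v+H(x,\Delta(x),v).$$

We have $\theta(x,0)=0$ and $\partial_v\theta(x,0)=\mathrm{Id}$. By the implicit function theorem, $\theta(x,v)=t$ has a solution $v=v(x,t)$ of class $\mathcal Q$ near $V\times\{0\}$ with $v(x,0)=0$. Put $\xi(x,t)=x+\Delta(x)S(x)v(x,t)$. ∎

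## 3. Proof of the Theorem

We may assume that $b=0$ and that $V$ is open in $\mathbb R^m$. Indeed, write $K$ as a finite union of compact sets $K_i$, each inside a bounded chart $V_i$. Replace $V$ by a union of disjoint copies of the $V_i$ in $\mathbb R^m$, and $K$ by the union of the copies of the $K_i$. A function $g$ that solves the new problem solves the original one.

### Step 1. The candidate derivatives

Take $\Delta$ and $\xi$ from Lemma 3, and put $\delta=\Delta^2$ and $F=f\circ\xi$. The set $V^*=\{\delta\ne0\}$ is the set where $\varphi$ has rank $n$, so it is open and dense. For $a\in K$, the Taylor series of $F$ at $(a,0)$ is

$$\hat f_a\circ\hat\xi_{(a,0)}=G\circ\hat\varphi_a\circ\hat\xi_{(a,0)}=G\big(\hat\varphi_a+\hat\delta_a\,t\big).\tag{2}$$

Our candidate for $(\partial^\beta g)\circ\varphi$ is therefore

$$f_\beta(x)=\delta(x)^{-|\beta|}\,\partial_t^\beta F(x,0),\qquad x\in V^*,\ \beta\in\mathbb N^n .$$

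Note that $f_0=f$.

Apply Lemma 2 to the compact set $K\times K\subset V\times V$ and the three functions

$$\delta(x),\qquad\delta(x'),\qquad|\varphi(x')-\varphi(x)|^2 .$$

The last has nowhere dense zero set because $\varphi$ is not constant on any nonempty open set. We obtain finitely many maps $\tau=(\sigma,\sigma'):I\to V\times V$. Their images cover $U\times U$ for some relatively compact open neighbourhood $U$ of $K$.

In Steps 2 and 3 we fix one $\tau$ and put $y=\varphi\circ\sigma$ and $y'=\varphi\circ\sigma'$. Since $\sigma(0),\sigma'(0)\in K$, we have $y(0)=y'(0)=0$.

### Step 2. The bounds

Write $\delta\circ\sigma=z^\gamma\omega$ with $\omega$ a unit. The function

$$E(z,t)=F\big(\sigma(z),\,t/\omega(z)\big)$$

is of class $\mathcal Q$ near $I\times\{0\}$. By (2), its Taylor series at the origin is $G(\hat y+z^\gamma t)$. Hence $\partial_t^\beta E(z,0)$ has Taylor series $z^{|\beta|\gamma}(\partial^\beta G)(\hat y)$. By Lemma 1,

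$$\partial_t^\beta E(z,0)=z^{|\beta|\gamma}u_\beta(z),\qquad u_\beta\in\mathcal Q(I),\qquad \hat u_\beta=(\partial^\beta G)(\hat y).\tag{3}$$

Comparing with the definition of $f_\beta$ shows that $u_\beta=f_\beta\circ\sigma$ on $\sigma^{-1}(V^*)$.

Let $A,B$ be Denjoy–Carleman constants for the single function $E$ on $I\times\{0\}$, and put $p=|\gamma|+1$. The bound in Lemma 1 gives

$$\sup_I|u_\beta|\ \le\ \sup_{z\in I}\frac{\big|\partial_z^{|\beta|\gamma}\partial_t^\beta E(z,0)\big|}{(|\beta|\gamma)!}\ \le\ AB^{p|\beta|}\,\beta!\,M_{p|\beta|}.\tag{4}$$

In the same way we obtain $u'_\beta\in\mathcal Q(I)$, with Taylor series $(\partial^\beta G)(\hat y')$, equal to $f_\beta\circ\sigma'$ on $\sigma'^{-1}(V^*)$.

### Step 3. Whitney's conditions

Let $z^\mu$ be the largest monomial dividing all the series $\hat y'_j-\hat y_j$, $1\le j\le n$. A sum of squares of real power series is zero only if every term is zero. Setting $z_i=0$, we see that no $z_i$ divides $\sum_j\big((\hat y_j'-\hat y_j)/z^\mu\big)^2$. Since $|y'-y|^2$ is a monomial times a unit, that monomial must be $z^{2\mu}$. Hence, for some constant $c$,

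$$|z^\mu|\le c\,|y'-y|\quad\text{on }I .$$

For $\beta\in\mathbb N^n$ and $k\ge1$, consider

$$R_{\beta,k}=u'_\beta-\sum_{|\alpha|<k}u_{\beta+\alpha}\frac{(y'-y)^\alpha}{\alpha!}\ \in\ \mathcal Q(I).$$

By (3) and Taylor's formula for the formal series $\partial^\beta G$, the series $\hat R_{\beta,k}$ lies in the $k$-th power of the ideal generated by the $\hat y'_j-\hat y_j$. So it is divisible by $z^{k\mu}$. By Lemma 1,

$$|R_{\beta,k}|\le[R_{\beta,k}]_{k\mu}\,|z^\mu|^k\le C_{\beta,k}\,|y'-y|^k\quad\text{on }I.\tag{5}$$

### Step 4. Extension

Put $U^*=U\cap V^*$. Every pair $(x,x')\in U^*\times U^*$ equals $\tau(z)$ for one of the finitely many maps $\tau$. Taking the largest of the constants and of the exponents $p$, and renaming $B$, we obtain from (4) and (5), for all $x,x'\in U^*$,

$$|f_\beta(x)|\le AB^{|\beta|}\beta!\,M_{p|\beta|},\tag{6}$$

$$\Big|f_\beta(x')-\sum_{|\alpha|<k}f_{\beta+\alpha}(x)\frac{(\varphi(x')-\varphi(x))^\alpha}{\alpha!}\Big|\le C_{\beta,k}\,|\varphi(x')-\varphi(x)|^k.\tag{7}$$

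For $k=1$, (7) says that $f_\beta=g_\beta\circ\varphi$ on $U^*$, where $g_\beta$ is a Lipschitz function on $\varphi(U^*)$. Extend $g_\beta$ continuously to the closure of $\varphi(U^*)$, which is the compact set $X=\varphi(\overline U)$. By (7) and continuity, the $g_\beta$ satisfy Whitney's conditions on $X$. So there is $g\in C^\infty(\mathbb R^n)$ with $\partial^\beta g=g_\beta$ on $X$.

By (6) and continuity, $g$ is of class $M^{(p)}$ on $X$. We have $g\circ\varphi=f_0=f$ on $U^*$, hence on $\overline U$. Finally, for any one $\tau$ we have $(\partial^\beta g)(y(z))=u_\beta(z)$ for small $z$ with $z^\gamma\ne0$. Letting $z\to0$ and using (3) gives $\hat g_0=G$. ∎

## 4. Complements

### 4.1. Continuation

Denjoy–Carleman bounds were used only in (4) and (6). The rest of the proof works in any quasianalytic class in the axiomatic sense of [BM, §3], and produces $g\in C^\infty$ with $f=g\circ\varphi$ near $K$ and $\hat g_b=G$. Taking Taylor series at nearby points gives the continuation theorem [BBC, Theorem 1.3(2)], now as a consequence.

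It also follows that $\{a\in\varphi^{-1}(b):\hat f_a=G\circ\hat\varphi_a\}$ is open in the fibre. It is closed by continuity of Taylor coefficients. So, as in [BBC], it suffices in the proper case to assume the formal identity at one point of each connected component of the fibre.

### 4.2. Smooth solutions and definable functions

Suppose $V\subset\mathbb R^m$ is open and $L\subset V$ is compact. For $K\subset L$, the exponent $p$ of the Theorem can be chosen to depend only on $\varphi$ and $L$. To see this, use in Lemma 2 a single resolution $\pi$ over a neighbourhood of $L\times L$. Then $|\gamma|$ is at most the order of vanishing of $h\circ\pi$ at a point of the compact set $\pi^{-1}(L\times L)$, and this order is bounded.

The following corollary, applied in charts, gives [BBC, Corollary 1.5].

**Corollary 4.** *Let $V\subset\mathbb R^m$ be open, $\varphi:V\to\mathbb R^n$ a generically submersive $\mathcal Q$-map, and $P$ a relatively compact open subset of $V$. There is an integer $p$ with the following property. If $f\in\mathcal Q(V)$, if $g$ is smooth on an open set $W\supset\varphi(P)$, and if $f=g\circ\varphi$ on $P$, then $g$ is of class $M^{(p)}$ on $\varphi(P)\cap C$ for every compact $C\subset W$.*

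*Proof.* Take the exponent $p$ for $L=\overline P$. At each $a\in\overline P\cap\varphi^{-1}(C)$, the function $f-g\circ\varphi$ has zero Taylor series. So the Theorem applies with $K=\{a\}$ and gives $U_a$ and $g_a$. We have $g=g_a$ on the open set $\varphi(U_a\cap P\cap V^*)$. Their derivatives therefore agree there, and by continuity on $\varphi(U_a\cap P)$. Finitely many $U_a$ cover $\overline P\cap\varphi^{-1}(C)$. ∎

Let $\mathbb R_{\mathcal Q}$ be the real field expanded by the restricted $\mathcal Q$-functions. Let $\rho(s)=s/\sqrt{1+s^2}$, applied to each coordinate. For the second main result of [BBC] we need, as they do, the geometric form of the model completeness theorem [RSW, §5]. It says that if $D$ is definable in $\mathbb R_{\mathcal Q}$, then $\rho(D)$ is a coordinate projection of a bounded set $Y\subset\mathbb R^N$ which, near each point of $\mathbb R^N$, is a finite Boolean combination of sets $\{h>0\}$ with $h$ of class $\mathcal Q$.

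**Corollary 5** ([BBC, Theorem 1.6]). *If $W\subset\mathbb R^n$ is open and $f\in C^\infty(W)$ is definable in $\mathbb R_{\mathcal Q}$, then $f\in\mathcal Q_{M^{(p)}}(W)$ for some $p$.*

*Proof.* The graph of $g=\rho\circ f\circ\rho^{-1}$ is a projection of such a set $Y$. At each point of $\overline Y$, apply Lemma 2 to the nonzero functions that define $Y$ in a ball around that point. Each $\tau^{-1}(Y)$ is a union of some of the cells into which the hyperplanes $z_i=0,\pm1$ divide $I$. By compactness of $\overline Y$, the graph of $g$ is a finite union of sets $(\varphi,\psi)(P)$. Here $P$ is an open cube of some dimension, and $\varphi,\psi$ are of class $\mathcal Q$ on an open cube containing $\overline P$. Thus $g\circ\varphi=\psi$ on $P$.

If $\varphi$ is not generically submersive, then by quasianalyticity it has rank $<n$ everywhere, and $\varphi(P)$ has measure zero by Sard's theorem. So the remaining sets $\varphi(P)$ have dense union in $\rho(W)$. Corollary 4 gives one $p$ such that $g$ is of class $M^{(p)}$ on a dense subset of each closed ball in $\rho(W)$, hence on the ball. Finally, $\mathcal Q_{M^{(p)}}$ contains the analytic functions and is closed under composition [BM, Theorem 4.7], so it contains $f=\rho^{-1}\circ g\circ\rho$. ∎

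### 4.3. The explicit exponent

The exponent found in §3 is not optimal. For maps with monomial Jacobian, [BBC, Theorem 1.4] gives explicit exponents, and these too have a short proof. We use the device, familiar from Komatsu's work [K], of majorizing $M$ by a geometric sequence up to a fixed order. Here $M$ is only assumed to be log-convex.

**Proposition 6.** *Let $\varphi:V\to W$ be a $\mathcal Q_M$-map between open subsets of $\mathbb R^n$ whose Jacobian determinant is $x^\gamma$ times a nowhere vanishing smooth function. Let $g\in C^\infty(W)$ and suppose $f=g\circ\varphi\in\mathcal Q_M(V)$. Then $g$ is of class $M^{(|\gamma|+2)}$ on the image of every compact subset of $V$. If $\mathcal Q_M$ is closed under differentiation, then $g$ is of class $M^{(|\gamma|+1)}$ there.*

*Proof.* The statement is local. After translating and rescaling, which can only decrease $\gamma$, we work on $I=[-1,1]^n$. Put $p=|\gamma|+1$, and assume first that $\mathcal Q_M$ is closed under differentiation. By Cramer's rule, the functions $u_\beta=(\partial^\beta g)\circ\varphi$ satisfy

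$$x^\gamma u_{\beta+e_j}=\sum_iT_{ji}\,\partial_iu_\beta ,$$

with $T_{ji}\in\mathcal Q_M(I)$ independent of $\beta$. Let $A,B$ be Denjoy–Carleman constants on $I$ for $f$ and all the $T_{ji}$. Fix $k\ge1$ and put

$$N=pk,\qquad r=\big(2BM_N^{1/N}\big)^{-1},\qquad \|w\|_l=\sum_{|\alpha|\le l}r^{|\alpha|}[w]_\alpha .$$

Log-convexity gives $M_j\le M_N^{j/N}$ for $j\le N$. So $\|f\|_N$ and all $\|T_{ji}\|_N$ are at most $A'=2^nA$. By Leibniz's rule, each $\|\cdot\|_l$ is submultiplicative. For $1\le l\le N$ we also have

$$\|\partial_iw\|_{l-1}\le Nr^{-1}\|w\|_l,\qquad \|w\|_{l-1}\le r^{-1}\|x_iw\|_l .$$

The first inequality follows from the definition, and the second from (1), which holds for every smooth $w$. Therefore

$$\|u_{\beta+e_j}\|_{l-p}\le nA'Nr^{-p}\|u_\beta\|_l\qquad(p\le l\le N).$$

Applying this $k$ times gives, for $|\beta|=k$,

$$\sup_I|u_\beta|\le A'(nA'pk)^k(2B)^{pk}M_{pk}.$$

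Since $k^k\le(en)^k\beta!$, this is the required bound.

In general, (1) and closure under composition show that $f$ and the $T_{ji}$ belong to the class of the log-convex sequence $(M_{j+p}/M_p)_j$. The same argument then gives the bound with $M_{pk+p}$ in place of $M_{pk}$. For $k\ge p$ we have $M_{pk+p}\le M_{(p+1)k}$. ∎

The exponent $|\gamma|+1$ is that of [BBC]. Without closure under differentiation, [BBC] obtains $2|\gamma|+1$. Proposition 6 matches this for $|\gamma|=1$ and improves it for $|\gamma|\ge2$. For $\gamma=0$, the exponent $1$ is given by the inverse function theorem [BM, Theorem 4.10].

## References

[BBB] A. Belotto da Silva, I. Biborski, E. Bierstone, *Solutions of quasianalytic equations*, Selecta Math. 23 (2017), 2523–2552.

[BBC] A. Belotto da Silva, E. Bierstone, M. Chow, *Composite quasianalytic functions*, Compos. Math. 154 (2018), 1960–1973; arXiv:1709.06629.

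[BBK] A. Belotto da Silva, E. Bierstone, A. Kiro, *Sharp estimates for blowing down functions in a Denjoy–Carleman class*, Int. Math. Res. Not. (2022); arXiv:2006.10580.

[BK] A. Belotto da Silva, A. Kiro, *Division and noetherianity in quasianalytic Denjoy–Carleman classes*, arXiv:2610.40265.

[BM] E. Bierstone, P. D. Milman, *Resolution of singularities in Denjoy–Carleman classes*, Selecta Math. 10 (2004), 1–28; arXiv:math/0108204.

[BMP] E. Bierstone, P. D. Milman, W. Pawłucki, *Composite differentiable functions*, Duke Math. J. 83 (1996), 607–620.

[CC] J. Chaumat, A.-M. Chollet, *Sur la division et la composition dans des classes ultradifférentiables*, Studia Math. 136 (1999), 49–70.

[G] G. Glaeser, *Fonctions composées différentiables*, Ann. of Math. 77 (1963), 193–209.

[K] H. Komatsu, *The implicit function theorem for ultradifferentiable mappings*, Proc. Japan Acad. Ser. A 55 (1979), 69–72.

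[N1] K. J. Nowak, *A note on Bierstone–Milman–Pawłucki's paper "Composite differentiable functions"*, Ann. Polon. Math. 102 (2011), 293–299.

[N2] K. J. Nowak, *On division of quasianalytic function germs*, Internat. J. Math. 24 (2013); arXiv:1310.1487.

[RSW] J.-P. Rolin, P. Speissegger, A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. 16 (2003), 751–777.

[T] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.

[W] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.
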